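\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Large-$Q$ Scaling Laws for the Sivers Asymmetry from Transverse-Momentum-Dependent Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-$Q$ limit of the Sivers asymmetry in semi-inclusive deep inelastic scattering is derived from transverse-momentum-dependent (TMD) factorization, uniformly in the transverse momentum and with the $Y$-term included. For five flavors, and up to collinear evolution and calculable logarithms, the asymmetry integrated over transverse momentum falls as $Q^{-0.754}$. Its peak falls only as $Q^{-0.360}$, moves outward as $Q^{0.317}$, and becomes Gaussian in the logarithm of the transverse momentum. The exponents receive no higher-loop corrections. The normalizations are obtained in closed form in terms of collinear functions, with no dependence on the large-distance TMD input. We also derive a lower bound on the evolved Sivers effect at finite $Q$.
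\end{abstract}

\maketitle

Much of the predictive power of collinear perturbative QCD lies in its scaling laws. Parton densities must be measured, but the anomalous dimensions that govern their behavior at a large hard scale $Q$ can be calculated.

Comparable statements are harder to obtain for observables that resolve the transverse motion of partons. Their description requires TMD parton densities and fragmentation functions (TMDs), whose evolution kernel is itself non-perturbative at large transverse distance. A central example is the Sivers effect~\cite{Sivers}, which produces a $\sin(\phi_h-\phi_S)$ modulation in semi-inclusive deep inelastic scattering (SIDIS) off a transversely polarized nucleon. HERMES and COMPASS have observed it~\cite{data}, and the Electron Ion Collider (EIC) will follow it to higher $Q$.

The evolution equations go back to Collins, Soper and Sterman~\cite{CSS}. They were formulated for individually defined TMDs by Collins~\cite{Collins} and applied to the Sivers function in Ref.~\cite{ACQR}. Aybat, Prokudin and Rogers~\cite{APR} used them to connect the HERMES and COMPASS measurements. They found numerically that the integrated asymmetry decreases at a rate between $1/\sqrt{Q}$ and $1/Q^2$, without following a power law, and left open whether the $Y$-term slows this decrease. For the peak in transverse momentum, Boer obtained numerical powers of $0.5$--$0.6$~\cite{Boer01} and later $0.7\pm0.1$~\cite{Boer13}. Such results depend on a non-perturbative model, the choice of which has been disputed~\cite{SunYuan}. Global fits now include higher-order evolution~\cite{EKT,BPV}, and the collinear matching of the Sivers function is known at two loops~\cite{STV,CJLV}, but the $Q$ dependence of the asymmetry is still computed numerically from a fitted input.

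The closest analytic results concern zero transverse momentum, where the Sivers asymmetry vanishes. There, Parisi and Petronzio~\cite{PP} found a fractional power of $Q$ for the unpolarized cross section by a saddle point method, developed further in Refs.~\cite{CSS,KKT,GKQS}. Boer~\cite{Boer01} applied the method to ratios of higher impact-parameter moments and used them to constrain azimuthal asymmetries. Such a ratio also controls a power correction to the energy-energy correlation~\cite{DMW}. We take the saddle point idea from these works, and the leading-logarithmic powers of the moments are due to them.

In this letter we determine the asymptotic form of the Sivers asymmetry itself, by controlling the oscillatory Fourier integrals uniformly in the transverse momentum. This gives the power, logarithm and normalization of the integrated asymmetry, and the height, position and shape of the peak. It also shows that the $Y$-term changes none of them. To our knowledge these laws have not been derived before.

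{\bf Definitions and Notation:}
We hold the SIDIS variables $x$, $y$ and $z$ fixed and write $q=P_{h\perp}/z$. Its kinematic limit $q_m$ is a fixed multiple of $Q$. In the conventions of Ref.~\cite{BPV}, TMD factorization~\cite{Collins} gives the unpolarized and Sivers structure functions as
\begin{gather}
F_U=\frac{I_0[W_U]}{2\pi}+Y_U,\qquad
F_T=\frac{M I_1[W_T]}{2\pi}+Y_T,\nonumber\\
I_n[W]=\int_0^\infty db\,b^{n+1}J_n(bq)\,W(b,Q).
\label{fact}
\end{gather}
Here $M$ is the nucleon mass, $W_U=H\sum_f e_f^2f_1D_1$ and $W_T=-H\sum_f e_f^2f_{1T}^\perp D_1$. The TMDs are taken in $b$-space at $\mu^2=\zeta=Q^2$, and $H=1+O(\alpha_s)$ is the hard factor. The $Y_i$, $i=U,T$, contain everything that the TMD terms omit. The differential and integrated asymmetries are
\begin{equation}
A(q,Q)=\frac{F_T}{F_U},\qquad
\bar A(Q)=\frac{\int_{q<q_m}d^2q\,F_T}{\int_{q<q_m}d^2q\,F_U}.
\end{equation}

For any starting scale $\mu$, the evolution equations are solved by~\cite{Collins,ACQR}
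\begin{gather}
\frac{W_i(b,Q)}{H(Q)}=\frac{W_i(b,\mu)}{H(\mu)}\,
e^{-S(\mu,Q)+2\tilde K(b;\mu)\ln(Q/\mu)},\label{evol}\\
S(\mu,Q)=2\int_\mu^Q\frac{d\mu'}{\mu'}
\Big[\gamma_K(\mu')\ln\frac{Q}{\mu'}-\gamma_F(\mu')\Big].\nonumber
\end{gather}
The Collins-Soper kernel obeys $d\tilde K/d\ln\mu=-\gamma_K$. We fix the number of flavors, $3\le n_f\le6$, so that $\beta_0=11-2n_f/3$ and $\beta_1=102-38n_f/3$. With $\Lambda=\Lambda_{\overline{\rm MS}}$, let
\begin{equation}
L=\ln\frac Q\Lambda,\qquad t=\ln\frac\mu\Lambda,\qquad
\tau=\frac{2\pi}{\beta_0\alpha_s(\mu)}.
\end{equation}
The standard perturbative expansions then read
\begin{gather}
t=\tau-c\ln2\tau+O(\tau^{-1}),\label{pert}\\
2\gamma_K=\frac a\tau\Big[1+\frac k\tau+O(\tau^{-2})\Big],\quad
2\gamma_F=\frac{3a}{4\tau}+O(\tau^{-2}),\nonumber
\end{gather}
where $c=\beta_1/2\beta_0^2$, $k=(67/3-\pi^2-10n_f/9)/2\beta_0$, and
\begin{equation}
a=\frac{8C_F}{\beta_0}=\frac{32}{33-2n_f}>1 .
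\end{equation}
Any finite number of higher loops may be retained.

Set $\mu_b=C_1/b$ with $C_1=2e^{-\gamma_E}$, and define $\Phi_i(\mu_b)=W_i(b,\mu_b)/H(\mu_b)$. At small $b$ the operator product expansion expresses these functions through collinear ones. At lowest order,
\begin{align}
\Phi_U(\mu)&=z^{-2}{\textstyle\sum_f}\,e_f^2\,f_1^f(x;\mu)\,d_1^f(z;\mu),\nonumber\\
\Phi_T(\mu)&=\pi z^{-2}{\textstyle\sum_f}\,e_f^2\,T^f(x;\mu)\,d_1^f(z;\mu),
\label{ope}
\end{align}
where $d_1$ is the collinear fragmentation function and $T$ is the Qiu-Sterman function~\cite{STV,CJLV}.

We use no parametrization of the TMDs. Beyond Eqs.~\eqref{fact}, \eqref{evol} and \eqref{pert}, we make three assumptions.

(i) {\it Small $b$.} At large $t$ the $\Phi_i$ do not vanish, and the first three $t$-derivatives of $\ln|\Phi_i|$ are $o(t^{-1/2})$. The kernel $\tilde K(b;\mu_b)$ and its first three $t$-derivatives are $O(t^{-2})$. The condition on $\Phi_i$ excludes nodes, and otherwise allows faster variation than the $O(\alpha_s)=O(1/t)$ rate of collinear evolution~\cite{BMP}. The condition on the kernel expresses that its expansion starts at two loops.

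(ii) {\it Large $b$.} At some fixed scale $Q_0$, and for every $b_c>0$, $\tilde K(b;Q_0)$ is bounded above on $b\ge b_c$, and $\int_{b_c}^\infty db\,b^3|W_i(b,Q_0)|$ is finite. Kernels that decrease quadratically, decrease linearly or level off are all allowed.

(iii) {\it Power counting.} Uniformly for $q\le q_m$,
\begin{equation}
|Y_U|\le\frac{e^{o(L)}}{Q^2},\qquad
|Y_T|\le\frac{e^{o(L)}}{Q^2}\frac{Mq}{q^2+\Lambda^2}.
\label{Y}
\end{equation}
This is the usual suppression by $(q^2+\Lambda^2)/Q^2$ relative to the fixed-order behaviors $1/q^2$ and $M/q^3$~\cite{BBDM}, cut off at $q\sim\Lambda$. It allows arbitrary logarithms and requires no Sudakov suppression of the $Y_i$. We also take $\int d^2q\,F_U=\Phi_U(Q)[1+o(1)]$, which is collinear factorization of the integrated cross section.

{\bf Analysis and Discussion:}
We state the results first and then derive them. The symbol $\simeq$ means that the ratio of the two sides tends to one as $Q\to\infty$. For $N=1,\dots,4$ define
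\begin{equation}
u_N=\frac a{a+N},\quad \eta_N=a\ln\Big(1+\frac Na\Big),\quad
\sigma_N=\frac{\sqrt{aL}}{a+N}.
\end{equation}
Define the scales $\mu_N$ by
\begin{equation}
\alpha_s(\mu_N)=(1+N/a)\,\alpha_s(Q),
\label{muN}
\end{equation}
so that $\mu_N$ equals $\Lambda(Q/\Lambda)^{u_N}$ up to logarithmic factors. Finally, let
\begin{align}
E_N&=\Big(\frac{C_1}\Lambda\Big)^{N}e^{\kappa_N}(2L)^{c(N-\eta_N)}
\Big(\frac\Lambda Q\Big)^{\eta_N},\label{EN}\\
\kappa_N&=\frac{3\eta_N}4-(k-c)(N-\eta_N)-\frac{c\,\eta_N(2N-\eta_N)}{2a}.\nonumber
\end{align}

Under (i)--(iii), the integrated asymmetry obeys
\begin{equation}
\bar A(Q)\simeq\sqrt{2\pi}\,\sigma_1ME_1\,\frac{\Phi_T(\mu_1)}{\Phi_U(Q)}.
\label{int}
\end{equation}
For any fixed $0<\delta<1/2$, and uniformly in the range $0<q\le\Lambda(Q/\Lambda)^{1-\delta}$, the differential asymmetry obeys
\begin{align}
\frac{A(q,Q)}{A_{\rm peak}}&=
\exp\Big[-\frac{\ln^2(q/\mu_3)}{2\sigma_3^2}\Big]+o(1),\label{shape}\\
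A_{\rm peak}&=\frac{M}{\sqrt{2\pi}\,\sigma_2}\frac{E_3}{E_2}
\frac{\Phi_T(\mu_3)}{\Phi_U(\mu_2)}.\label{peak}
\end{align}
For five flavors these formulas become
\begin{align}
\bar A&\approx2.24\,\frac M\Lambda\,L^{0.58}
\Big(\frac\Lambda Q\Big)^{0.754}\frac{\Phi_T(\mu_1)}{\Phi_U(Q)},\nonumber\\
A_{\rm peak}&\approx1.18\,\frac M\Lambda\,L^{-0.29}
\Big(\frac\Lambda Q\Big)^{0.360}\frac{\Phi_T(\mu_3)}{\Phi_U(\mu_2)}.
\end{align}
By (i), the ratios of the $\Phi_i$ contribute no power of $Q$. The exponents for other $n_f$ are given in Table~\ref{tab}.

There is also a formula with vanishing {\it relative} error throughout the same range of $q$. Let $\nu_q=a\ln(Q/q)/\ln(q/\Lambda)$ for $q>\Lambda$ and $\nu_q=\infty$ otherwise, and put $\hat\nu_n=\min(\nu_q,2n+2)$. Then, uniformly,
\begin{gather}
A(q,Q)\simeq M\,\frac{\Gamma(\hat\nu_0/2)}{\Gamma(\hat\nu_1/2)}\,
\frac{G_1[W_T]}{G_0[W_U]},\label{master}\\
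G_n[W]=\Big(\frac q2\Big)^n\int_0^\infty db\,b^{2n+1}e^{-b^2q^2/4}\,W(b,Q).\nonumber
\end{gather}

\begin{table}[t]
\caption{Asymptotic exponents. The first three give the decrease of the asymmetry with $Q$, and the last gives the growth of the peak position.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & integrated & peak & fixed $q$ & position\\
$n_f$ & $\eta_1$ & $\eta_3-\eta_2$ & $\eta_4-\eta_2$ & $u_3$\\ \hline
3 & 0.725 & 0.324 & 0.578 & 0.283\\
4 & 0.739 & 0.341 & 0.609 & 0.299\\
5 & 0.754 & 0.360 & 0.645 & 0.317\\
6 & 0.769 & 0.381 & 0.685 & 0.337
\end{tabular}
\end{ruledtabular}
\end{table}

The derivation has five steps. We use units with $\Lambda=1$, and $t$ now stands for $\ln\mu_b$.

{\it 1.~The integrand.}
Take $\mu=Q_0$ in Eq.~\eqref{evol}. Equation~\eqref{pert} gives $S(Q_0,Q)\simeq aL\ln L$, while by (ii) the factor containing $\tilde K$ is at most $e^{O(L)}$ for $b\ge b_c$. Hence, for any fixed $b_c$,
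\begin{equation}
\int_{b_c}^\infty db\,b^3|W_i(b,Q)|\le e^{-[a+o(1)]L\ln L}.
\label{largeb}
\end{equation}
This is smaller than every power of $1/Q$.

At small $b$ take $\mu=\mu_b$ instead. By (i), the local exponent $\nu_i(t)=-\partial\ln|W_i|/\partial\ln b$ is
\begin{equation}
\nu_i=2\gamma_K(\mu_b)(L-t)+O\Big(\frac{|L-t|}{t^2}\Big)+o(t^{-1/2}).
\label{nu}
\end{equation}
Since $a>1$, we can choose a $Q$-independent $b_c$, with $t_c=\ln(C_1/b_c)$, such that $W_i$ has no zero for $b\le b_c$ and
\begin{equation}
\nu_i\ge\frac{L-t}t-\frac14\qquad(t_c\le t\le L).
\label{nulow}
\end{equation}
Moreover,
\begin{equation}
\nu_i=a\,\frac{L-t}t+o(1)\qquad(t\ge L/10),
\label{nuhigh}
\end{equation}
uniformly, and the first two $t$-derivatives of $\nu_i$ are $o(1)$ there. For $t_c\le t\le L/10$, $\nu_i$ and these derivatives are $O(L)$. Integrating Eq.~\eqref{nuhigh} from $t=L$, where $\ln|W_i|=o(L)$, gives at $t=uL+o(L)$ with $1/10<u\le1$
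\begin{equation}
|W_i|=Q^{-s(u)+o(1)},\qquad s(u)=a(u-1-\ln u).
\label{size}
\end{equation}
We will use $u_N>1/5$ and $\eta_N=Nu_N+s(u_N)$.

{\it 2.~The moments.}
Let $m_N[W]=\int_0^\infty db\,b^{N-1}W$, $t_N=\ln\mu_N$ and $b_N=C_1/\mu_N$. Writing $\tau_Q=\tau(Q)$, Eq.~\eqref{muN} says that $\tau(\mu_N)=u_N\tau_Q$. Therefore
\begin{equation}
L-t_N=(1-u_N)\tau_Q+c\ln u_N+O(1/L).
\label{tN}
\end{equation}
The first term of Eq.~\eqref{nu} thus equals $N+O(1/L)$ at $t_N$. Its slope for $t=t_N+o(L)$ is $-[1+o(1)]/\sigma_N^2$. Put
\begin{equation}
v=\frac{t-t_N}{\sigma_N},\qquad
\rho_N(v)=\frac{b^NW_i(b,Q)}{b_N^NW_i(b_N,Q)},
\end{equation}
so that $d\ln\rho_N/dv=\sigma_N(\nu_i-N)$. For $L/10\le t\le L$, the last two terms of Eq.~\eqref{nu} contribute $o(1)$ to this derivative. It therefore tends to $-v$, uniformly for bounded $v$.

For $|v|\ge1$ and large $Q$, the derivative has the sign of $-v$ and magnitude at least $1/2$. On $L/10\le t\le L$ this holds because $2\gamma_K(L-t)$ decreases with $t$. Outside that interval it follows from Eqs.~\eqref{nulow} and \eqref{nuhigh}. Consequently, on $b\le b_c$,
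\begin{equation}
\rho_N\to e^{-v^2/2}\ \ \text{uniformly},\qquad
\rho_N\le{\rm const}\times e^{-|v|/2}.
\label{rho}
\end{equation}
Dominated convergence and Eq.~\eqref{largeb} give $m_N\simeq\sqrt{2\pi}\sigma_Nb_N^NW_i(b_N,Q)$.

To evaluate the last factor, change variables in $S$ using Eq.~\eqref{pert}. With $u=u_N$, and up to terms $O(1/L)$,
\begin{align}
S(\mu_N,Q)&=\int_{u\tau_Q}^{\tau_Q}\frac{a\,d\tau}\tau
\Big[\Big(1+\frac{k-c}\tau\Big)\nonumber\\
&\qquad\times\Big(\tau_Q-\tau-c\ln\frac{\tau_Q}\tau\Big)-\frac34\Big]\nonumber\\
&=\tau_Qs(u)+a(k-c)\Big(\frac1u-1+\ln u\Big)\nonumber\\
&\qquad-\frac{ac}2\ln^2u+\frac{3a}4\ln u.
\end{align}
Combining this with Eq.~\eqref{tN}, $\ln u_N=-\eta_N/a$ and $\tau_Q=L+c\ln2L+o(1)$ gives $b_N^Ne^{-S}\simeq E_N$. Since $H\to1$ and $\tilde K(b_N;\mu_N)(L-t_N)\to0$,
\begin{equation}
m_N[W_i]\simeq\sqrt{2\pi}\,\sigma_NE_N\Phi_i(\mu_N).
\label{mom}
\end{equation}

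{\it 3.~The Bessel transforms.}
We show that, for $n=0,1$, for either $W_i$, and uniformly in $0<q\le q_m$,
\begin{equation}
\frac{I_n}{G_n}=\frac1{\Gamma(\hat\nu_n/2)}+o(1).
\label{lemma}
\end{equation}
It suffices to prove this along sequences $(q,Q)$ on which $\nu_q$ has a limit $\nu\in[0,\infty]$, because every sequence with $Q\to\infty$ has such a subsequence.

Suppose first that $\nu>2n+2$, and take $N=2n+2$ in step~2. Then $bq\to0$ at each fixed $v$. The kernels $(2/bq)^nJ_n(bq)$ and $e^{-b^2q^2/4}$ are bounded by one in magnitude and tend to one. Equations~\eqref{largeb} and \eqref{rho} give
\begin{equation}
I_n\simeq G_n\simeq(q/2)^n\,m_{2n+2}\qquad(\nu>2n+2),
\label{plateau}
\end{equation}
which is Eq.~\eqref{lemma} because $\Gamma(n+1)=1$.

Now let $\nu\le2n+2$, so that $\ln q/L\to a/(a+\nu)>1/5$. Take a smooth $\chi(b)$ that falls from one at $b\le b_c/2$ to zero at $b\ge b_c$, and set
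\begin{equation}
\xi=bq,\qquad w(\xi)=\chi(b)\,\frac{W_i(b,Q)}{W_i(1/q,Q)}.
\end{equation}
By Eqs.~\eqref{largeb} and \eqref{size},
\begin{equation}
\frac{q^{n+2}I_n}{W_i(1/q,Q)}
=\int_0^\infty d\xi\,\xi^{n+1}J_n(\xi)\,w(\xi)+o(1).
\label{scaled}
\end{equation}
The same holds for $G_n$, with $(\xi/2)^ne^{-\xi^2/4}$ in place of $J_n$. By Eq.~\eqref{nuhigh} and its derivatives, $(\xi\partial_\xi)^jw\to(-\nu)^j\xi^{-\nu}$ at fixed $\xi$ for $j\le3$.

For $\xi\ge1$ and $j\le3$ we also have
\begin{equation}
|(\xi\partial_\xi)^jw|\le{\rm const}\times\xi^{1/4}.
\label{dom}
\end{equation}
Indeed, $\nu_i\ge-1/4$ in this region, so $w\le\xi^{1/4}$. Where $t\ge L/10$, the derivatives bring bounded factors. Where $t<L/10$, they bring factors $O(L^3)$, but there $w\le\xi^{1/4}e^{-3L/10}$, since Eq.~\eqref{nulow} gives $\nu_i>3$ on $L/10\le t\le L/5$.

Write $w=(1-\psi)w+\psi w$, with $\psi$ smooth, zero for $\xi\le1$ and one for $\xi\ge2$. Using $(\xi^{j+1}J_{j+1})'=\xi^{j+1}J_j$ three times, the second part of the integral in Eq.~\eqref{scaled} becomes
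\begin{equation}
\int_1^\infty d\xi\,\xi^{n+4}J_{n+3}(\xi)
\Big(-\frac1\xi\frac{\partial}{\partial\xi}\Big)^3(\psi w).
\label{parts}
\end{equation}
By Eq.~\eqref{dom} the integrand is $O(\xi^{n-9/4})$ uniformly in $Q$, which is integrable. So Eq.~\eqref{parts} converges to the same expression with $w=\xi^{-\nu}$.

If $\nu<2n+2$, the first part converges likewise, because Eq.~\eqref{nuhigh} gives $w\le\xi^{-\nu-\epsilon}$ on $\xi\le1$ for any $\epsilon>0$ and large $Q$. The sum of the two limits is analytic in the strip $-1/2<{\rm Re}\,\nu<2n+2$. For $n+3/2<\nu<2n+2$ the integrations by parts can be undone, and the sum is Weber's integral~\cite{DLMF},
\begin{equation}
\int_0^\infty d\xi\,\xi^{n+1-\nu}J_n
=\frac{2^{n+1-\nu}\,\Gamma(n+1-\frac\nu2)}{\Gamma(\frac\nu2)}\equiv h_n(\nu).
\label{weber}
\end{equation}
By analyticity, for all $0\le\nu<2n+2$,
\begin{equation}
I_n=q^{-n-2}\,W_i(1/q,Q)\,[h_n(\nu)+o(1)].
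\label{tail}
\end{equation}
The corresponding limit for $G_n$ is a Gaussian integral equal to the numerator of $h_n$. This proves Eq.~\eqref{lemma} in this case. The factor $h_0$, with its pole at $\nu=2$, is familiar from resummation in momentum space~\cite{FNR}.

There remains the value $\nu=2n+2$ at the pole. Both kernels are $(\xi/2)^n[1+O(\xi^2)]$ at small $\xi$, so the bounds above show that both scaled integrals equal $2^{-n}\int_0^1d\xi\,\xi^{2n+1}w+O(1)$. Since $w\to\xi^{-2n-2}$, the common term diverges by Fatou's lemma. Thus $I_n/G_n\to1$, which completes the proof of Eq.~\eqref{lemma}. The common term is also at most of order $q^{2n+2}m_{2n+2}/W_i(1/q,Q)=Q^{o(1)}$. Hence $|I_n|=q^{-n-2}|W_i(1/q,Q)|Q^{o(1)}$ at the pole as well.

{\it 4.~The differential asymmetry.}
Consider a sequence with $\ln q/L\to u\in[-\infty,1-\delta]$, and let $g(u)=2u+s(u)$. Steps 1--3 give, up to factors $Q^{o(1)}$,
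\begin{align}
|I_0[W_U]|&=\begin{cases}Q^{-\eta_2},&u\le u_2,\\ Q^{-g(u)},&u\ge u_2,\end{cases}\nonumber\\
|I_1[W_T]|&=\begin{cases}q\,Q^{-\eta_4},&u\le u_4,\\ q^{-1}Q^{-g(u)},&u\ge u_4.\end{cases}
\label{powers}
\end{align}
For $n_f\le6$ we have $\eta_2<\eta_4\le\frac{32}{21}\ln\frac{29}8<2$. The function $g$ is convex, with $g(u_4)=\eta_4-2u_4<2$ and $g(1)=2$, so $g<2$ on $[u_4,1)$. By Eq.~\eqref{Y}, each $Y_i$ is therefore smaller than its TMD term by a power of $Q$. Equation~\eqref{master} now follows from Eq.~\eqref{lemma}.

The ratio of the two lines of Eq.~\eqref{powers} gives $|A|=Q^{-P(u)+o(1)}$, with
\begin{equation}
P(u)=\begin{cases}
\eta_4-\eta_2-u,&u\le u_4,\\
3u+s(u)-\eta_2,&u_4\le u\le u_2,\\
u,&u_2\le u<1.
\end{cases}
\end{equation}
(For $u=-\infty$, $A$ falls faster than any power.) This function has a unique minimum, $P(u_3)=\eta_3-\eta_2$. If $u\ne u_3$, both sides of Eq.~\eqref{shape} therefore tend to zero. If $u=u_3$, then $\nu=3$, so Eq.~\eqref{plateau} applies to the denominator and Eq.~\eqref{tail} to the numerator. Since $h_1(3)=1$,
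\begin{equation}
A\simeq\frac{M\,W_T(1/q,Q)}{q^3\,m_2[W_U]}\simeq A_{\rm peak}\,\rho_3(v),
\end{equation}
with $v=\ln(C_1q/\mu_3)/\sigma_3$. The constant $C_1$ shifts $v$ by $o(1)$, so Eq.~\eqref{rho} establishes Eqs.~\eqref{shape} and \eqref{peak}. The peak thus lies at momenta where the unpolarized spectrum is still flat but the Sivers spectrum has reached its maximum.

On the two flanks, Eqs.~\eqref{plateau} and \eqref{tail} give
\begin{align}
A&\simeq\frac{Mq}2\,\frac{\sigma_4E_4\Phi_T(\mu_4)}{\sigma_2E_2\Phi_U(\mu_2)}
&&(u<u_4),\\
A&\simeq(2-\nu_q)\,\frac Mq\,\frac{\Phi_T(q)}{\Phi_U(q)}
&&(u_2<u<1).
\end{align}
The first line includes fixed $q$, and is a ratio of moments of the kind studied in Ref.~\cite{Boer01}. The second reproduces the $M/q$ behavior expected from twist-three factorization~\cite{BBDM}.

{\it 5.~The integrated asymmetry.}
The identity $\int_0^Xd\xi\,\xi J_1=\int_0^Xd\xi\,J_0-XJ_0(X)$ gives the exact relation
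\begin{multline}
\int_{q<q_m}\!\!d^2q\,F_T
=M\int_0^\infty db\,W_T\int_0^{bq_m}d\xi\,J_0(\xi)\\
-Mq_m\,I_0[W_T]\Big|_{q=q_m}+\int_{q<q_m}\!\!d^2q\,Y_T.
\label{sum}
\end{multline}
The inner integral in the first term is bounded and tends to one as $bq_m\to\infty$. For $N=1$ that limit is reached at every fixed $v$, because $u_1<1$. By step~2 the first term is $Mm_1[W_T][1+o(1)]$, of size $Q^{-\eta_1+o(1)}$. The second term is at most $Q^{-1+o(1)}$ by Eq.~\eqref{tail} with $\nu=0$, and so is the third by Eq.~\eqref{Y}. Since $\eta_1=a\ln(1+1/a)<1$, the first term dominates. Equation~\eqref{mom} and (iii) then give Eq.~\eqref{int}, completing the derivation.

This settles the large-$Q$ form of the question raised in Ref.~\cite{APR}: the $Y$-term does not change the rate of suppression. Its relative contribution is, however, bounded only by $Q^{\eta_1-1}\approx Q^{-1/4}$, so it may remain numerically important over a wide range.

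The fixed-scale Gaussian inputs of Refs.~\cite{APR,Boer13} were intended for moderate $Q$, and extrapolating them does not reproduce these laws. If $W_i(b,Q_0)$ tends to a nonzero constant as $b\to0$, Eq.~\eqref{evol} gives
\begin{equation}
\ln|\Phi_i|\simeq2\int_{Q_0}^{\mu_b}\frac{d\mu}\mu\,\gamma_K\ln\frac\mu{Q_0}\simeq at.
\end{equation}
This power growth conflicts with Eq.~\eqref{ope} and violates (i). It replaces $\eta_N$ by $\min_u[(N-a)u+s(u)]=a\ln(N/a)$. The exponent of $m_3/m_2$ would then be $a\ln(3/2)$, or $0.56$ instead of $0.36$ for five flavors.

We caution that our laws are asymptotic, and that their corrections decrease only logarithmically. The scales $\mu_N$ must be perturbative before the formulas can be used. At $Q=M_Z$, Eq.~\eqref{muN} gives $\alpha_s(\mu_1)\approx0.20$ but $\alpha_s(\mu_3)\approx0.37$, so the integrated law should set in well before the law for the peak. There is thus no conflict with the steeper fall of the peak found below $100$~GeV in Ref.~\cite{Boer13}, but that rate cannot persist. At HERMES, COMPASS and most EIC scales a fitted input remains necessary, and we have made no new comparison with data.

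At those scales a kernel-independent inequality is still available. The quantity $Mm_1[W_T]$ is the TMD term of the Sivers structure function integrated over all $q$. After removing a known perturbative factor, Eq.~\eqref{evol} gives
\begin{align}
R(Q)&\equiv\frac{H(Q_0)}{H(Q)}\,e^{S(Q_0,Q)}\,m_1[W_T]\nonumber\\
&=\int_0^\infty db\,W_T(b,Q_0)\Big(\frac Q{Q_0}\Big)^{2\tilde K(b;Q_0)}.
\end{align}
Suppose that $W_T(b,Q_0)$ does not change sign in $b$. The normalized integrand is then a probability density, and $d^2\ln|R|/d(\ln Q)^2$ is four times the variance of $\tilde K$ in that density. Hence $\ln|R|$ is convex in $\ln Q$, and for $Q_0\le Q_1<Q_2<Q$,
\begin{equation}
|R(Q)|\ge|R(Q_2)|\,
\bigg|\frac{R(Q_2)}{R(Q_1)}\bigg|^{\ln(Q/Q_2)/\ln(Q_2/Q_1)}.
\label{convex}
\end{equation}
Equality holds if the kernel is constant on the support of $W_T$. Values of the TMD term at two scales, at the same $x$ and $z$, therefore bound it from below at every higher scale.

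To conclude, the Sivers asymmetry at large $Q$ follows different power laws at fixed transverse momentum, at its peak, and after integration. All three exponents are fixed by $C_F/\beta_0$, and the coefficients are given by the Qiu-Sterman function and the unpolarized collinear functions at calculable scales. The peak ultimately decreases with about half the exponent found at moderate $Q$. At accessible energies, Eq.~\eqref{convex} offers a test of TMD evolution that needs no model of the Collins-Soper kernel.

\end{document}
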